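\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maincountable}{Main Theorem (countable case)}
\newtheorem*{maingeneral}{Main Theorem (general case)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\0}{\emptyset}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[Prime minimal left ideals]{A short construction of prime minimal left ideals in the uniform ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

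\begin{abstract}
Let $S$ be a very weakly cancellative semigroup of regular cardinality $\k$. Brian proved that some minimal left ideal of $\b S$ is a weak $P_{\k^+}$-set in $U(S)$, the space of uniform ultrafilters on $S$. For left cancellative $S$, this ideal is prime in $U(S)$ and its idempotents are left-maximal there.

We give a short, self-contained proof. The hatfunctions and step-families of Baker and Kunen are replaced by an ordinary independent matrix and a greedy argument in $U(S)$. Only the left half of the cancellation hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}

In the semigroup $S^* = \b S \setminus S$, an idempotent can be minimal and maximal at once. Brian \cite{Bri} gave a topological reason for this: a minimal left ideal can be placed so that no countable subset of its complement accumulates to it. Our purpose is to give a simpler proof of his theorem, which for countable semigroups reads as follows.

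\begin{maincountable}
Suppose that the discrete semigroup $S$ is countably infinite and weakly cancellative. Then
\begin{enumerate}
\item some minimal left ideal $L$ of $S^*$ is a weak $P$-set in $S^*$.
\end{enumerate}
When $S$ is left cancellative as well,
\begin{enumerate}
\setcounter{enumi}{1}
\item $L$ is prime in $S^*$, and
\item every idempotent of $L$ is left-maximal in $S^*$.
\end{enumerate}
\end{maincountable}

For groups, the existence of ideals as in $(2)$ and $(3)$ is due to Zelenyuk \cite{Zel}. For $(\w,+)$, all three parts were obtained by Brian and Verner \cite{BV}, who adapted Kunen's construction of weak $P$-points \cite{Kun78}. In the general form of the theorem, the role of $S^*$ is played by the space $U(S)$ of uniform ultrafilters, which equals $S^*$ for countable $S$.

\begin{maingeneral}
Suppose that the discrete semigroup $S$ has infinite regular cardinality $\k$ and is very weakly left cancellative. Then
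\begin{enumerate}
\item some $L \sub U(S)$ is a minimal left ideal, of $\b S$ and of $U(S)$, and a weak $P_{\k^+}$-set in $U(S)$.
\end{enumerate}
When $S$ is left cancellative,
\begin{enumerate}
\setcounter{enumi}{1}
\item $L$ is prime in $U(S)$, and
\item every idempotent of $L$ is left-maximal, maximal, and minimal in $U(S)$.
\end{enumerate}
\end{maingeneral}

In \cite{Bri}, very weak cancellativity is assumed on both sides, so this statement is slightly more general than the original.

The difficulty lies in $(1)$, which includes the theorem of Baker and Kunen \cite{BK} that $U(\k)$ has a weak $P_{\k^+}$-point. The proof in \cite{Bri}, the only earlier one we know of, follows their method. One chooses a suitable ``hatfunction'' $[\k^+]^{<\w} \to [\k]^{<\w}$, shows that the associated refinement property of neighborhoods implies the weak $P_{\k^+}$ property, and builds an independent matrix of ``step-families'' for that function. These steps are quoted from \cite{BK}. A recursion then treats every monotone system of potential neighborhoods, each of them $2^\k$ times.

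The proof below needs none of these devices. It uses a matrix whose rows are just families of disjoint clopen sets. The new ingredient is Lemma~\ref{lem:key}, which lets us spend countably many rows to shrink a closed set $K$ away from \emph{all} sets of size at most $\k$ outside $K$, in one step. No systems of neighborhoods have to be listed: the recursion decides one clopen set, shrinks, and repeats. Beyond the basic properties of $\b S$, we quote only the Ellis--Numakura lemma and K\"onig's inequality $\operatorname{cf}(2^\k) > \k$.

Several ideas are borrowed. Independent matrices, and recursions that give up a few rows at each stage, are due to Kunen \cite{Kun72,Kun78}. Matrices of size $2^\k \times \k^+$ appear in Dow \cite{Dow}, and independent matrices also underlie Gryzlov's matrix points \cite{Gry}, which in $\w^*$ are weak $P$-points. The idea of indexing sets by finite sets of ordinals and collecting those with a given maximum comes from work of Dow and van Mill on $F$-spaces (see \cite{DvM}). The disjoint translates in Section~\ref{sec:matrix}, and the passage from $(1)$ to $(2)$ and $(3)$, are essentially as in \cite{Bri}.

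Section~\ref{sec:prelims} fixes terminology. We construct the matrix in Section~\ref{sec:matrix}, prove the new lemma in Section~\ref{sec:key}, and prove the main theorem, for all regular $\k$ at once, in Section~\ref{sec:main}.

\section{Definitions and Preliminaries}\label{sec:prelims}

Throughout, $\k$ is an infinite regular cardinal and $S$ is a discrete semigroup of size $\k$. A set is \emph{small} if it has fewer than $\k$ elements. By regularity, a union of fewer than $\k$ small sets is small.

\subsection*{The space of uniform ultrafilters}

An ultrafilter on $S$ is \emph{uniform} if it has no small member. These ultrafilters form a closed subspace $U(S)$ of $\b S$. The clopen subsets of $U(S)$ are the sets
$$[A] = \set{p \in U(S)}{A \in p} \qquad (A \sub S).$$
They form a base, and $[A] = \0$ exactly when $A$ is small. The words ``open'' and ``clopen'' will always refer to $U(S)$, and a bar denotes closure.

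A set $K \sub U(S)$ is a \emph{weak $P_{\k^+}$-set} if $\cl D \cap K = \0$ for all $D \sub U(S) \setminus K$ with $\card D \leq \k$. For $\k = \w$ one says \emph{weak $P$-set}.

Call a set \emph{$\k$-open} if it is a union of at most $\k$ clopen sets. The next lemma is classical; for $\k = \w$ it says that $\w^*$ is an $F$-space.

\begin{lemma}\label{lem:F}
Disjoint $\k$-open sets have disjoint closures.
\end{lemma}
\begin{proof}
Write the two sets as $\bigcup_{\xi < \k}[A_\xi]$ and $\bigcup_{\eta < \k}[B_\eta]$, so that every $A_\xi \cap B_\eta$ is small. Let $R = \bigcup_{\xi < \k}\big(A_\xi \setminus \bigcup_{\eta \leq \xi}B_\eta\big)$. Then
$$A_\xi \setminus R \sub \bigcup_{\eta \leq \xi}(A_\xi \cap B_\eta) \quad \text{and} \quad B_\eta \cap R \sub \bigcup_{\xi < \eta}(A_\xi \cap B_\eta)$$
are small. So the clopen set $[R]$ contains the first set and misses the second.
\end{proof}

\subsection*{$\b S$ as a semigroup}

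We give $\b S$ its usual semigroup operation (see \cite{HS}). For $p \in \b S$ the map $x \mapsto x \cdot p$ is continuous. For $s \in S$, the ultrafilter $s \cdot p$ is the image of $p$ under $t \mapsto s \cdot t$. Hence $x \mapsto s \cdot x$ is continuous on $\b S$, and is injective on $\b S$ if it is injective on $S$.

A nonempty subset $L$ of a semigroup $T$ is a \emph{left ideal} if $T \cdot L \sub L$. It is \emph{minimal} if it contains no other left ideal, and \emph{prime in $T$} if $p \cdot q \in L$ implies $q \in L$ for all $p,q \in T$. Unless we say otherwise, $T = \b S$. Each set $\b S \cdot p = \cl{S \cdot p}$ is a closed left ideal, so every left ideal contains a closed one. The Ellis--Numakura lemma \cite[Theorem 2.5]{HS} provides an idempotent in every nonempty closed subsemigroup of $\b S$, and hence in every left ideal.

For idempotents $e$ and $f$, write $e \leq_L f$ if $e \cdot f = e$, and $e \leq f$ if $e \cdot f = f \cdot e = e$. The words \emph{minimal} and \emph{maximal} refer to the partial order $\leq$. The relation $\leq_L$ is a preorder, and $e$ is \emph{left-maximal in $T$} if $e \leq_L f$ implies $f \leq_L e$ for every idempotent $f \in T$.

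We say that $S$ is \emph{left cancellative} if each equation $s \cdot x = t$ has at most one solution in $S$, and \emph{very weakly left cancellative} if each has a small set of solutions. If the equations $x \cdot s = t$ also have small solution sets, $S$ is \emph{very weakly cancellative}, or \emph{weakly cancellative} when $\k = \w$.

From now on, $S$ is very weakly left cancellative. Then small sets have small preimages under $t \mapsto s \cdot t$, so $S \cdot U(S) \sub U(S)$. Being closed, $U(S)$ is therefore a left ideal, and in particular a semigroup.

Call a closed set $K \sub U(S)$ \emph{thick} if it contains a left ideal.

\begin{lemma}\label{lem:compact}
Let $\mathcal K$ be a nonempty family of closed subsets of $U(S)$. If all finite intersections of members of $\mathcal K$ are thick, then so is $\bigcap \mathcal K$.
\end{lemma}
\begin{proof}
For closed $K$, the set $K^- = \set{p \in \b S}{S \cdot p \sub K}$ is closed. Since $\b S \cdot p = \cl{S \cdot p}$, it is nonempty exactly when $K$ is thick. The operation $K \mapsto K^-$ commutes with intersections, and $\b S$ is compact.
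\end{proof}

\section{A matrix of thick sets}\label{sec:matrix}

Let $I = \mathcal P(\k)$. We refer to the $2^\k$ members of $I$ as \emph{rows}.

\begin{proposition}\label{prop:matrix}
There are clopen sets $A(i,\a) \sub U(S)$, for $i \in I$ and $\a < \k^+$, such that
\begin{enumerate}
\item $A(i,\a) \cap A(i,\b) = \0$ whenever $\a \neq \b$;
\item $\bigcap_{k \leq n}A(i_k,\a_k)$ is thick for all distinct $i_0,\dots,i_n \in I$ and all $\a_0,\dots,\a_n < \k^+$.
\end{enumerate}
\end{proposition}

We first construct an ordinary independent matrix. The use of finite traces in the proof is Hausdorff's \cite{Hau}; compare Simon's construction for $\k = \w$ in \cite[Section 5]{BV}.

\begin{lemma}\label{lem:matrix}
There are a set $Z$ of size $\k$ and sets $Z(i,\a) \sub Z$, for $i \in I$ and $\a < \k^+$, such that
\begin{enumerate}
\item $Z(i,\a) \cap Z(i,\b)$ is small whenever $\a \neq \b$;
\item $\bigcap_{k \leq n}Z(i_k,\a_k)$ has size $\k$ for all distinct $i_0,\dots,i_n \in I$ and all $\a_0,\dots,\a_n < \k^+$.
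\end{enumerate}
\end{lemma}
\begin{proof}
We begin by finding functions $f_\a \colon \k \to \k$, for $\a < \k^+$, such that
\begin{itemize}
\item $f_\a(\xi) > \xi$ for all $\xi$;
\item $f_\a$ and $f_\b$ agree only on a small set when $\a \neq \b$;
\item $R_a = \bigcap_{\a \in a}\operatorname{ran}f_\a$ is unbounded in $\k$ for every finite $a \sub \k^+$, where $R_\0 = \k$.
\end{itemize}
Given $f_\a$ for $\a < \b$, list the finite subsets of $\b$ as $\seq{a_\xi}{\xi < \k}$, each appearing $\k$ times. Choose $f_\b(\xi) \in R_{a_\xi}$ larger than $\xi$ and larger than $f_\a(\xi)$ for every $\a$ in the small set $\bigcup_{\eta \leq \xi}a_\eta$. Then $f_\b$ eventually exceeds each earlier $f_\a$, and it takes arbitrarily large values in $R_a$ for each finite $a \sub \b$. So the three conditions are preserved.

Let $Z$ consist of all triples $(\g,F,h)$ with $0 < \g < \k$, $F$ a finite subset of $\g$, and $h \colon \mathcal P(F) \to \g$. The triples with a given $\g$ form a nonempty small set, so $\card Z = \k$. Put
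$$Z(i,\a) = \set{(\g,F,h) \in Z}{f_\a(h(i \cap F)) = \g}.$$

If $(\g,F,h) \in Z(i,\a) \cap Z(i,\b)$, then $\g = f_\a(\xi) = f_\b(\xi)$ for some $\xi$. For $\a \neq \b$ there are fewer than $\k$ such $\g$, which gives $(1)$.

For $(2)$, fix a finite $F \sub \k$ such that the sets $i_k \cap F$ are distinct. There are $\k$ ordinals $\g \in R_{\{\a_0,\dots,\a_n\}}$ with $F \sub \g$. For any one of them, pick $\xi_k$ with $f_{\a_k}(\xi_k) = \g$. Since $\xi_k < \g$, some $h \colon \mathcal P(F) \to \g$ sends $i_k \cap F$ to $\xi_k$ for every $k \leq n$. Then $(\g,F,h) \in \bigcap_{k \leq n}Z(i_k,\a_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Enumerate $S$ as $\set{s_\xi}{\xi < \k}$. Recursively choose $t_\g \in S$, for $\g < \k$, so that the small sets
$$X_\g = \set{s_\xi \cdot t_\g}{\xi \leq \g}$$
are pairwise disjoint. This is possible because $t_\g$ need only avoid the solutions of the equations $s_\xi \cdot x = y$ with $\xi \leq \g$ and $y \in \bigcup_{\delta < \g}X_\delta$, and these solutions form a small set. For $E \sub \k$, let $X(E) = \bigcup_{\g \in E}X_\g$.

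We claim that $[X(E)]$ is thick if $\card E = \k$. Take a uniform ultrafilter $u$ on $\k$ containing $E$, and let $p$ be its image under $\g \mapsto t_\g$. Then $s_\xi \cdot p$ is the image of $u$ under $\g \mapsto s_\xi \cdot t_\g$. This map sends $E \setminus \xi \in u$ injectively into $X(E)$, so $s_\xi \cdot p$ is uniform and contains $X(E)$. Hence $\b S \cdot p = \cl{S \cdot p} \sub [X(E)]$, proving the claim.

Now identify the set $Z$ of Lemma~\ref{lem:matrix} with $\k$, and let $A(i,\a) = [X(Z(i,\a))]$. The map $E \mapsto X(E)$ preserves intersections and smallness, so $(1)$ and $(2)$ follow from the lemma and the claim.
\end{proof}

\section{A separation lemma}\label{sec:key}

Fix a matrix as in Proposition~\ref{prop:matrix}, and let $i_0,i_1,i_2,\dots$ be distinct rows. For a nonempty finite set $\s = \{\a_0 < \dots < \a_n\} \sub \k^+$, and for $\a < \k^+$, define
$$T_\s = \bigcap_{k \leq n}A(i_k,\a_k) \qquad \text{and} \qquad O_\a = \bigcup_{\max \s = \a}T_\s.$$
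Each $T_\s$ is clopen. Each $O_\a$ is $\k$-open, since $\a$ has at most $\k$ finite subsets. Moreover,
\begin{align}
T_\s \sub O_\a \qquad & \text{if } \a \in \s, \tag{a}\label{eq:in} \\
T_\s \cap O_\a = \0 \qquad & \text{if } \a \notin \s \text{ and } \a < \max \s. \tag{b}\label{eq:out}
\end{align}
For \eqref{eq:in}, note that $T_\s \sub T_{\s \cap (\a+1)}$. For \eqref{eq:out}, suppose $T_\s$ meets $T_\tau$, where $\max \tau = \a < \max \s$. The sets in each row are disjoint, so one of $\s$ and $\tau$ is an initial segment of the other. Comparing maxima, we get $\tau \sub \s$, and so $\a \in \s$.

\begin{lemma}\label{lem:key}
Let $K \sub U(S)$ be closed, and let $D \sub U(S) \setminus K$ with $\card D \leq \k$. Then $\cl D \cap \cl{K \cap O_\b} = \0$ for some $\b < \k^+$.
\end{lemma}
\begin{proof}
By recursion on $\a$, choose distinct points $q_\a \in D \cap \cl{O_\a}$ for as long as this is possible. Since $\card D \leq \k$, there is a first stage $\b < \k^+$ at which no choice is available. Thus
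$$D' = D \setminus \set{q_\a}{\a < \b}$$
is disjoint from $\cl{O_\b}$. For each $q \in D'$ take a clopen $N_q \ni q$ missing $O_\b$, and for each $\a < \b$ take a clopen $C_\a \ni q_\a$ missing $K$. Consider the $\k$-open sets
$$V = \bigcup_{q \in D'}N_q \,\cup \bigcup_{\a < \b}(C_\a \cap O_\a), \qquad
W = \bigcup_{\max \s = \b}\Big(T_\s \setminus \bigcup_{\a \in \s \cap \b}C_\a\Big).$$
We have $D \sub \cl V$, because $q_\a \in \cl{C_\a \cap O_\a}$. We have $K \cap O_\b \sub W$, because every $C_\a$ misses $K$. By Lemma~\ref{lem:F}, it remains to see that $V \cap W = \0$.

Each $N_q$ misses $W$, since $W \sub O_\b$. Given $\a < \b$, the term of $W$ indexed by $\s$ misses $C_\a$ if $\a \in \s$, and by \eqref{eq:out} it misses $O_\a$ if $\a \notin \s$. So $C_\a \cap O_\a$ misses $W$ too.
\end{proof}

\section{The main theorem}\label{sec:main}

We begin with part $(1)$.

\begin{theorem}\label{thm:weakP}
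Some $L \sub U(S)$ is a minimal left ideal, of $\b S$ and of $U(S)$, and a weak $P_{\k^+}$-set in $U(S)$.
\end{theorem}
\begin{proof}
For $J \sub I$, a \emph{$J$-cell} is a finite intersection of sets $A(i,\a)$ taken from distinct rows $i \in J$. We include $U(S)$ as the empty intersection. Call a closed set $K$ \emph{$J$-thick} if $K \cap N$ is thick for every $J$-cell $N$. By Proposition~\ref{prop:matrix}, $U(S)$ is $I$-thick.

List the clopen sets as $\seq{B_\mu}{\mu < 2^\k}$. Starting from $K_0 = U(S)$ and $J_0 = I$, we define decreasing sequences of closed sets $K_\mu$ and sets of rows $J_\mu$, for $\mu < 2^\k$, such that $K_\mu$ is $J_\mu$-thick, $J_\mu \setminus J_{\mu+1}$ is countable, and
\begin{enumerate}
\item[(i)] either $K_{\mu+1} \sub B_\mu$, or $K_{\mu+1} \cap B_\mu$ is not thick;
\item[(ii)] $\cl D \cap K_{\mu+1} = \0$ whenever $D \sub U(S) \setminus K_\mu$ and $\card D \leq \k$.
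\end{enumerate}
At a limit stage $\mu$, take intersections in both sequences. Then $K_\mu$ is $J_\mu$-thick by Lemma~\ref{lem:compact}. Now suppose $K_\mu$ and $J_\mu$ are given. At most $\card\mu \cdot \aleph_0 < 2^\k$ rows have been removed, so $J_\mu$ is infinite.

First we decide $B_\mu$. If $K_\mu \cap B_\mu$ is $J_\mu$-thick, let $K = K_\mu \cap B_\mu$ and $J = J_\mu$. Otherwise there is a $J_\mu$-cell $N$ such that $K_\mu \cap B_\mu \cap N$ is not thick. In that case let $K = K_\mu \cap N$, and obtain $J$ from $J_\mu$ by removing the finitely many rows used in $N$. Either way, $K$ is $J$-thick, and (i) will hold for any closed $K_{\mu+1} \sub K$.

Next we shrink $K$. Pick distinct rows $i_0,i_1,\dots$ in $J$, use them to define $T_\s$ and $O_\a$ as in Section~\ref{sec:key}, and put
$$K_{\mu+1} = \bigcap_{\a < \k^+}\cl{K \cap O_\a}, \qquad J_{\mu+1} = J \setminus \set{i_k}{k < \w}.$$
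Lemma~\ref{lem:key} gives (ii). If $N$ is a $J_{\mu+1}$-cell and $\s \sub \k^+$ is finite and nonempty, then by \eqref{eq:in}
$$N \cap \bigcap_{\a \in \s}\cl{K \cap O_\a} \ \supseteq \ K \cap N \cap T_\s.$$
The set on the right is thick, because $N \cap T_\s$ is a $J$-cell. By Lemma~\ref{lem:compact}, $N \cap K_{\mu+1}$ is thick. So $K_{\mu+1}$ is $J_{\mu+1}$-thick, and the recursion is complete.

Let $L = \bigcap_{\mu < 2^\k}K_\mu$. Suppose $D \sub U(S) \setminus L$ and $\card D \leq \k$. Since $\operatorname{cf}(2^\k) > \k$, some $K_\mu$ misses $D$, and then $\cl D \cap L = \0$ by (ii). Thus $L$ is a weak $P_{\k^+}$-set.

By Lemma~\ref{lem:compact}, $L$ contains a closed left ideal. Let $M$ be any such ideal. Whenever $M \sub B_\mu$, the set $K_{\mu+1} \cap B_\mu$ contains $M$ and is thick, so $L \sub B_\mu$ by (i). As $M$ is the intersection of its clopen supersets, $L = M$. Every left ideal contains a closed one, so $L$ is a minimal left ideal of $\b S$.

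Finally, $L$ is a left ideal of $U(S)$. If $M \sub L$ is also one and $p \in M$, then $U(S) \cdot p$ is a left ideal of $\b S$ contained in $M$. Hence $M = L$.
\end{proof}

Parts $(2)$ and $(3)$ hold for any ideal of this kind.

\begin{theorem}\label{thm:prime}
Let $S$ be left cancellative, and let $L$ be as in Theorem~\ref{thm:weakP}. Then $L$ is prime in $U(S)$, and every idempotent of $L$ is left-maximal, maximal, and minimal in $U(S)$.
\end{theorem}
\begin{proof}
The ideal $L$ contains an idempotent. For any idempotent $e \in L$, minimality gives $L = \b S \cdot e$, and therefore
\begin{equation}
x \cdot e = x \quad \text{for all } x \in L. \tag{c}\label{eq:id}
\end{equation}
Fix such an $e$.

Suppose $p,q \in U(S)$ and $p \cdot q \in L$. The set $S \cdot q \sub U(S)$ has size at most $\k$, and its closure contains $p \cdot q$. Since $L$ is a weak $P_{\k^+}$-set, $s \cdot q \in L$ for some $s \in S$. By \eqref{eq:id}, $s \cdot q \cdot e = s \cdot q$. Cancelling $s$ gives $q = q \cdot e \in L$. So $L$ is prime in $U(S)$.

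Now let $f \in U(S)$ be idempotent. If $e \leq_L f$, then $e \cdot f = e \in L$, so $f \in L$ by primeness, and $f \cdot e = f$ by \eqref{eq:id}. Thus $e$ is left-maximal. If $e \leq f$, the same argument gives $f = f \cdot e = e$, so $e$ is maximal. If $f \leq e$, then $f = f \cdot e \in L$, and \eqref{eq:id} applied to the idempotent $f$ gives $e = e \cdot f = f$. So $e$ is minimal.
\end{proof}

Theorems~\ref{thm:weakP} and~\ref{thm:prime} together prove the general case of the main theorem, and taking $\k = \w$ gives the countable case.

If $S$ is $\k$ with the operation $s \cdot t = t$, then the minimal left ideals of $\b S$ are the singletons. So the argument also reproves the existence of weak $P_{\k^+}$-points in $U(\k)$. The constructions of \cite{BK} and \cite{Bri} can additionally secure $\k^+$-goodness, which is not part of the main theorem and which we do not claim for $L$. Since regularity is used both in Lemma~\ref{lem:F} and in Section~\ref{sec:matrix}, our proof does not address the question about singular cardinals raised in \cite{Bri}.

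\end{document}
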